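# Term-by-term convergence and its failure in the weak-coupling limit for bosons and fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the expansion, in powers of the potential, of the one-particle Wigner function of an inhomogeneous Bose or Fermi gas in the weak-coupling limit. Benedetto, Castella, Esposito and Pulvirenti proved that it agrees with the expansion of the Uehling–Uhlenbeck equation up to the second order. We prove agreement up to the seventh order, and at all orders once the Hartree–Fock field is subtracted from the Hamiltonian. The subtraction cannot be omitted: for the original Hamiltonian, every even order from the twentieth on diverges for suitable smooth data.

## 1. Introduction

Weakly interacting bosons ($\theta=1$) or fermions ($\theta=-1$) in $\mathbb R^3$ are expected to obey the Uehling–Uhlenbeck (U-U) equation [1]

$$\partial_t n+k\cdot\nabla_x n=\mathcal C(n),\tag{1.1}$$

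$$\mathcal C(n)=\frac{\pi}{(2\pi)^6}\int dp\,dq\;\delta(p\cdot q)\,[\hat\phi(p)+\theta\hat\phi(q)]^2\big\{n'n_*'(1+\theta n)(1+\theta n_*)-nn_*(1+\theta n')(1+\theta n'_*)\big\}.\tag{1.2}$$

Here $n(x,k,t)$ is $8\pi^3$ times the Wigner function, and $n',n'_*,n_*$ are its values at the velocities $k+p$, $k+q$, $k+p+q$. The pair potential is $\phi$, and $\hat\phi(p)=\int e^{-ip\cdot x}\phi(x)\,dx$. The equation should emerge in the weak-coupling limit, where the potential is $\sqrt\varepsilon\,\phi$ and space and time are of order $\varepsilon^{-1}$.

Benedetto, Castella, Esposito and Pulvirenti [2] expanded the Wigner function in powers of $\phi$, starting from an inhomogeneous quasi-free state. They proved that the expansion, truncated at the second order, converges to its analogue for (1.1). This extended the homogeneous results of Hugenholtz [3] and of Ho and Landau [4]; see [5] for a conditional derivation. For Maxwell–Boltzmann statistics the authors of [2] later obtained convergence at all orders, assuming $\hat\phi(0)=0$ [6]. Chen and Holmer [7] derived the equation without cubic terms under regularity hypotheses on the hierarchy.

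With quantum statistics, Lukkarinen and Spohn [8] outlined a term-by-term analysis of homogeneous lattice gases. Madsen, Nam, Spohn and Tran [9] established the kinetic limit of equilibrium time correlations of lattice fermions in dimension $d\ge4$. For classical waves, Deng and Hani [10] derived the homogeneous kinetic equation, and Hani, Shatah and Zhu [11] studied an inhomogeneous model without self-interactions. We know of no published result beyond the second order in the setting of [2].

The natural question is whether the theorem of [2] holds at every order. We show that it holds up to order seven but not at all orders, and that the only obstruction is the Hartree–Fock field. Once this field is subtracted, every order converges, with no condition on $\hat\phi(0)$. All our statements concern individual terms of the series. We do not prove convergence of the full dynamics.

We use the hierarchy of truncated correlations (see [12]) and the degree of a vertex from [13]. Our graphs are essentially the molecules of [10], where cancellations at small momentum transfer are also crucial. We estimate them differently, through a Gaussian determinant and an Euler tour.

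Section 2 describes the system. Section 3 states the results and introduces the graphs. Sections 4–6 prove convergence, and Section 7 proves divergence.

## 2. The particle system

On the bosonic or fermionic Fock space we consider

$$H=d\Gamma(-\tfrac12\Delta)+\sqrt\varepsilon\,V,\qquad V=\frac12\int dx\,dy\;\phi(x-y)\,a^\dagger(x)a^\dagger(y)a(y)a(x).$$

Let $\mathrm{Op}(b)$ be the Weyl quantization of $b(\varepsilon x,k)$, and write $b(x,k)=\int e^{i\xi\cdot x}\,\check b(\xi,k)\,d\xi$. Then $\mathrm{Op}(b)$ sends the momentum $k-\varepsilon\xi/2$ to $k+\varepsilon\xi/2$ with weight $\check b(\xi,k)$. The one-particle density matrix $\gamma(x,y)=\langle a^\dagger(y)a(x)\rangle$ defines the rescaled Wigner function through

$$\gamma(t/\varepsilon)=\mathrm{Op}(n^\varepsilon(t)).$$

The initial state is gauge invariant and quasi-free, with $\gamma(0)=\mathrm{Op}(n^{\rm in})$.

Iterating the Duhamel formula gives a formal series $n^\varepsilon=\sum_N n_N^\varepsilon$, with $n^\varepsilon_N$ homogeneous of degree $N$ in $\phi$. Up to the factor $8\pi^3$, this is the series (3.6) of [2] for one particle. Each term is a polynomial in $n^{\rm in}$, given by finitely many convergent integrals. Identities between series are always meant order by order. In the same way, (1.1) with datum $n^{\rm in}$ gives a series $\sum_N n_N$, whose odd terms vanish.

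The Hartree–Fock field is the one-particle operator with kernel

$$\Phi[\gamma](x,y)=\delta(x-y)\int\phi(x-z)\gamma(z,z)\,dz+\theta\,\phi(x-y)\gamma(x,y).$$

One has $\Phi[\mathrm{Op}(n)]=\mathrm{Op}(\sigma)$, where

$$\check\sigma(\xi,k)=(2\pi)^{-3}\int dk'\,[\hat\phi(\varepsilon\xi)+\theta\hat\phi(k-k')]\,\check n(\xi,k').\tag{2.1}$$

The *subtracted dynamics* is generated by $H-\sqrt\varepsilon\,d\Gamma(\Phi[\gamma])$, where $\gamma$ is its own density matrix at the current time. We denote the terms of its expansion by $\tilde n^\varepsilon_N$.

## 3. The main results

**Assumptions.** The potential $\phi$ and the datum $n^{\rm in}$ are real Schwartz functions, and $\phi$ is even.

We use the norms

$$\|b\|_r=\max_{|\alpha|\le r}\ \sup_{\xi,k}\ (1+|\xi|+|k|)^r\,|\partial_k^\alpha\check b(\xi,k)|.$$

They control uniform convergence in $(x,k)$, and also the convergence of Fourier transforms considered in [2].

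**Theorem 1.** *For $N\le7$ and all $t_0,r$, there is $C$ such that, for $0<\varepsilon\le1/2$,*

$$\sup_{0\le t\le t_0}\|n_N^\varepsilon(t)-n_N(t)\|_r\le C\sqrt\varepsilon\,|\log\varepsilon|^C.\tag{3.1}$$

**Theorem 2.** *With $\tilde n_N^\varepsilon$ in place of $n_N^\varepsilon$, the estimate (3.1) holds for every $N$.*

**Theorem 3.** *Let $\theta=\pm1$, $t>0$, and let $N\ge20$ be even. There are $\phi$ and $n^{\rm in}$ satisfying the Assumptions, with $\hat\phi\in C_c^\infty(\mathbb R^3\setminus\{0\})$ and $0\le\mathrm{Op}(n^{\rm in})\le1$ for $\varepsilon\le1/2$, such that*

$$\limsup_{\varepsilon\to0}\ \varepsilon^{N/2-9}\,\Big|\int\chi\,n_N^\varepsilon(t)\,dx\,dk\Big|>0$$

*for some $\chi\in C_c^\infty$, and also for some plane wave $\chi$. Hence $n_N^\varepsilon(t)$ converges neither as a distribution nor pointwise in Fourier variables.*

**Remark.** Theorem 2 is the analogue for bosons and fermions of the result of [6], where the condition $\hat\phi(0)=0$ removes the mean field. By Theorem 3, that condition is no longer sufficient when exchange is present.

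We now put the expansion in the form needed for Theorems 1 and 2. The constants in $\lesssim$ are independent of $\varepsilon$ and of the times, and $\langle s\rangle=1+|s|$.

### Truncated functions

Write the expectation of a product $O$ of fields as a sum over partitions of products of truncated functions, with the usual signs for fermions. Truncated functions of four or more fields will be called *correlations*. They vanish initially, and they are symmetric (antisymmetric for fermions) in their arguments.

In the interaction picture, the time derivative of $\langle O\rangle$ is $i\sqrt\varepsilon\langle[V,O]\rangle$. By induction on the number of fields, the derivative of the truncated function of $O$ consists of those terms of this expression in which every block contains a field of $V$.

The terms in which two fields of $V$ form a block are exactly those generated by $d\Gamma(\Phi[\gamma])$. They cancel in the subtracted dynamics. The order of $V$ and $O$ matters only in blocks made of one field of $V$ and one field of $O$. The commutator therefore produces the factor

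$$\Pi=\pm\Big(\prod_{\rm out}(\theta+\gamma)\prod_{\rm in}\gamma-\prod_{\rm out}\gamma\prod_{\rm in}(\theta+\gamma)\Big),\tag{3.2}$$

where the products run over these blocks. "Out" refers to a field $a^\dagger$ of $V$, and "in" to a field $a$. If there is no such block, the term vanishes.

We substitute repeatedly the Duhamel formula for the correlations, leaving every $\gamma$ unexpanded. This gives

$$(\partial_t+k\cdot\nabla_x)\,n^\varepsilon=M^\varepsilon+\sum_G K_G^\varepsilon.\tag{3.3}$$

Here $M^\varepsilon$ is the symbol of $-i\varepsilon^{-1/2}[\Phi[\gamma],\gamma]$, and is absent in the subtracted dynamics.

### Graphs

The sum in (3.3) runs over directed multigraphs $G$ without loops. The vertices $1,\dots,m$, with $m\ge2$, carry microscopic times $0<t_1<\dots<t_m=t/\varepsilon$. An edge at $v$ is *past* or *future* according as its other endpoint is earlier or later. There are two kinds of vertices.

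- A *collision* has two incoming and two outgoing edges, matched in two *passages*. It carries $\hat\phi$, evaluated at the jump of momentum along a passage. For $v<m$ it also carries the factor (3.2), taken over its future edges with $\gamma=\gamma(t_v)$.
- An *insertion* carries $\Phi[\gamma(t_v)]$. It has one passage, formed by one past and one future edge. Insertions are absent in the subtracted dynamics.

The vertex $m$ is a collision. One of its edges is marked: it is obtained by joining the two external legs of $\gamma$. Let $G_{<v}$ be the subgraph induced on $1,\dots,v-1$. Its connected components represent the correlations present just before $t_v$. Hence:

**(G1)** Every vertex $v<m$ has a future edge.

**(G2)** For $2\le v\le m$, each component of $G_{<v}$ is joined by at least four edges to the vertices $v,\dots,m$.

An edge $e$ carries a momentum $k_e$ and the factor $e^{-i\tau_e|k_e|^2/2}$, where $\tau_e=t_{\rm head}-t_{\rm tail}$. We include the operators $\gamma$ in the kernel of their vertex. This kernel violates momentum conservation by $\varepsilon\xi_v$. Either it decays rapidly in $\xi_v$, or it contains no $\gamma$ and $\xi_v=0$.

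The passages divide the edges into *closed lines*. At the earliest vertex of a closed line, the line has an incoming and an outgoing future edge. Every monomial of (3.2) puts a $\gamma$ on one of the two. Since $\hat\phi$ controls the jumps along the line, the product of the kernels decays rapidly in all momenta.

Let $Z$ be the space of real flows on $G$, that is, functions on the edges satisfying Kirchhoff's law, modulo constants. Its dimension is the number of collisions. Set

$$Q(y,z)=\sum_e\tau_e\,y_ez_e .$$

Since $Q(1,z)=0$, this is a form on $Z$. We write $k_e=k+y_e+\varepsilon L_e$, where $y\in Z\otimes\mathbb R^3$ is represented by the flow vanishing on the marked edge, and $L_e$ is linear in the $\xi_v$. Up to a constant phase, $\sum\tau_e|k_e|^2$ differs from $Q(y,y)$ by a linear function of $(k,y)$ with coefficients $O(t_0\sum|\xi_v|)$. Integrating over the $\xi_v$, whose sum is $\xi$, we obtain

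$$\check K_G^\varepsilon(t;\xi,k)=\varepsilon^{m/2-1}\int dt_1\cdots dt_{m-1}\int_{Z\otimes\mathbb R^3}e^{-iQ(y,y)/2}\,b\;dy.\tag{3.4}$$

Suppose the functions $n^\varepsilon$ entering the vertices are bounded in all the norms $\|\cdot\|_r$. Then $b$ and all its derivatives in $(k,y)$ decay rapidly in $(\xi,k,y)$, uniformly in $\varepsilon$ and in the times. We call such amplitudes *regular*.

Two cancellations follow from (3.2) and Taylor's formula.

**(C1)** Suppose a collision $v$ has exactly two future edges, one incoming and one outgoing. Let $q_v(y)$ be the difference of $y$ on them. Here $\Pi$ is the difference of the same $\gamma$ placed on the two edges. So the kernel is a sum of kernels with the same decay, each multiplied by a component of $q_v(y)$ or by $\varepsilon$.

**(C2)** The vertex $1$ has four future edges. Let $p(y),q(y)$ be the differences between one outgoing value of $y$ and the two incoming ones. At $\varepsilon=0$ the kernel vanishes both for $p=0$ and for $q=0$. So it is a sum of kernels with the same decay, each multiplied by a product $p(y)_aq(y)_{a'}$ or by $\varepsilon$.

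### Two lemmas

Fix a scalar product on $Z$ and put

$$R=(1+iQ)^{-1},\qquad D=|\det(1+iQ)|,\qquad s_v=t_v-t_{v-1}.$$

**Lemma 1.** *Let $b$ be a Schwartz function, $\ell_1,\dots,\ell_j$ fixed linear forms on $Z$, and $a_1,\dots,a_j$ Cartesian indices. Then*

$$\Big|\int e^{-iQ(y,y)/2}\prod_i\ell_i(y)_{a_i}\,b(y)\,dy\Big|\lesssim D^{-3/2}\sum\prod_{\text{pairs}}|\ell_i\cdot R\ell_{i'}|\prod_{\text{unpaired}}|R\ell_i|\lesssim D^{-3/2}\prod_i|R\ell_i|^{1/2}.$$

*The sum is over partial pairings, and the constants are bounded by a Schwartz seminorm of $b$.*

*Proof.* Write $b$ as a superposition of the functions $e^{-|y-y_0|^2/2+i\eta\cdot y}$, with a Schwartz weight in $(y_0,\eta)$. For one such function, the integral without linear factors is a constant times

$$\det(1+iQ)^{-3/2}\exp\big(\tfrac12w\cdot Rw-\tfrac12|y_0|^2\big),\qquad w=y_0+i\eta .$$

The exponential has modulus at most one. To see this, diagonalize $Q$ and use

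$$\operatorname{Re}\frac{(\alpha+i\beta)^2}{1+i\lambda}=\alpha^2-\frac{(\alpha\lambda-\beta)^2}{1+\lambda^2}.$$

The linear factors are produced by differentiating in $w$. This gives the first bound, since the weight absorbs powers of $w$. The second follows from $\|R\|\le1$ and $|\ell\cdot R\ell'|\lesssim\min(|R\ell|,|R\ell'|)$. ∎

**Lemma 2.** *Let $U$ be a directed graph with times attached to its vertices, and with equal in- and out-degree at each vertex. Let $X,Y$ be disjoint connected sets of vertices joined by at least three edges. There are $u\in X$, $w\in Y$ and flows $z,z'$ on $U$, with values in $\{0,1\}$, such that*

$$Q(z,z)=Q(z',z')=0,\qquad Q(z,z')=t_u-t_w .$$

*Proof.* Take three of the joining edges. Let $u$ and $w$ be the medians of their endpoints in spanning trees of $X$ and $Y$. Three edge-disjoint undirected paths then join $u$ to $w$. Every cut has equally many edges in the two directions, so a cut separating $u$ from $w$ has at least two in each.

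By Menger's theorem there are edge-disjoint directed paths $\pi,\pi'$ from $u$ to $w$. After removing them, a count of degrees gives a directed path $\rho$ from $w$ to $u$. Let $z,z'$ be the indicator functions of $\pi\cup\rho$ and $\pi'\cup\rho$. The sums of $\tau_e$ along directed paths telescope, which gives the three identities. ∎

The number $D$ dominates every product of distinct singular values of $Q$, counted with multiplicity. Thus $|\det(Q(z_i,z_j))|\lesssim D$ for any fixed family of flows. Apply Lemma 2 to a component $X$ of $G_{<v}$ and to $Y=\{v,\dots,m\}$, which is connected by (G1). We obtain

$$D\gtrsim\langle s_v\rangle^2,\qquad 2\le v\le m.\tag{3.5}$$

## 4. Two-vertex terms

We prove Theorems 1 and 2 by induction on $N$. Write $\delta_\varepsilon$ for any quantity $C\sqrt\varepsilon\,|\log\varepsilon|^C$. The term of order zero is the free evolution of $n^{\rm in}$, for every $\varepsilon$.

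The part of degree $N$ of the right side of (3.3) is a finite sum of multilinear expressions in terms of lower order. By induction, those terms are bounded in all norms and lie within $\delta_\varepsilon$ of their limits. So all amplitudes are regular. The statements below refer to these multilinear expressions.

By (2.1), the symbol of $[\Phi[\gamma],\gamma]$ is $O(\varepsilon)$ in all norms. Hence $M^\varepsilon=O(\sqrt\varepsilon)$.

For $m=2$, four edges join the two vertices. The forms $p,q$ are coordinates on $Z$, and $Q(y,y)=\pm2s\,pq$ with $s=s_2$. By Lemma 1, the inner integral in (3.4) is $O(\langle s\rangle^{-3})$.

In the amplitude, set $\varepsilon=0$ and replace $n^\varepsilon(t-\varepsilon s)$ by $n(t)$. This changes it by $\delta_\varepsilon+\varepsilon\langle s\rangle$ times a regular amplitude. Here we use that the limiting terms are Lipschitz in $t$ in all norms, which follows from (1.1) and the same decay in $s$. The sum of the two-vertex graphs becomes the golden rule expression

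$$\frac1{(2\pi)^{6}}\int_0^{t/\varepsilon}ds\;\operatorname{Re}\int dp\,dq\;e^{isp\cdot q}\,[\hat\phi(p)+\theta\hat\phi(q)]^2\{\cdots\},$$

with the bracket of (1.2); compare [2, Sections 4–6]. Since $\operatorname{Re}\int_0^\infty e^{is\omega}ds=\pi\delta(\omega)$, we conclude that

$$\sum_{G:\,m=2}K^\varepsilon_G=\mathcal C(n)+O\big(\delta_\varepsilon+\langle t/\varepsilon\rangle^{-2}\big).$$

The time integral of the error is $O(\delta_\varepsilon)$, and free transport is bounded in each norm for $t\le t_0$. It therefore remains to prove

$$K_G^\varepsilon=O(\delta_\varepsilon).\tag{4.1}$$

Theorem 1 needs this for $3\le m\le7$. Theorem 2 needs it for all $m\ge3$, but only for graphs without insertions.

We put $T=2+t_0/\varepsilon$. Weights and derivatives in $(\xi,k)$ preserve regularity and are omitted.

## 5. Terms with at most seven vertices

By (C2), Lemma 1 and (3.5), the inner integral in (3.4) is bounded by a constant times

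$$\langle s_3+\dots+s_m\rangle^{-3}\big(|p\cdot Rq|+|Rp|\,|Rq|+\varepsilon\big).\tag{5.1}$$

We first integrate in $t_1$, with the other times fixed. Kirchhoff's law gives $\partial_{t_1}Q(y,y)=-2p(y)q(y)$. Hence

$$\partial_{t_1}\log\det(1+iQ)=-2i\,p\cdot Rq,\qquad \partial_{t_1}R=i\,(Rp\otimes Rq+Rq\otimes Rp).$$

The determinant is a polynomial in $t_1$ of bounded degree, with modulus between $1$ and $CT^m$. So its logarithm has total variation $O(\log T)$ on $[0,T]$.

The entries of $R$ are rational functions of $t_1$ of bounded degree, with modulus at most one. So they have bounded total variation. Moreover, the Hilbert–Schmidt norm of $\partial_{t_1}R$ is at least $|Rp|\,|Rq|$.

The last factor in (5.1) therefore has integral $O(\log T)$. Integrating in $s_3,\dots,s_m$, we get

$$K_G^\varepsilon=O\big(\varepsilon^{m/2-1}(1+T^{m-5})\log^2T\big).$$

For $3\le m\le7$ this is (4.1), and Theorem 1 is proved. ∎

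## 6. Terms without insertions

Let $G$ have $m\ge3$ collisions and no insertions. To prove (4.1), we show that the integral in (3.4) is

$$O\big(T^{(m-3)/2}\log^CT\big).\tag{6.1}$$

The *degree* $d(v)$ is the number of past edges of $v$ minus the number of components of $G_{<v}$ that they reach. The degrees add up to the number $m+1$ of independent cycles. Also $d(m)=3$, and $d(v)\le2$ for $v<m$. Let $m_j$ count the vertices of degree $j$ among $2,\dots,m-1$. Then $m_0+m_1+m_2=m-2=m_1+2m_2$, so

$$m_0=(m-2-m_1)/2.\tag{6.2}$$

A vertex of degree one has exactly one pair of past edges reaching the same component. We distinguish four classes:

- $\mathcal P_+$: both edges are incoming;
- $\mathcal P_-$: both edges are outgoing;
- $\mathcal B$: one is incoming, one is outgoing, and there is no other past edge;
- $\mathcal F$: one is incoming, one is outgoing, and there is a third past edge.

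**Step 1: a positive integral.** Apply (C1) at the vertices of $\mathcal B$. By Lemma 1, the inner integral in (3.4) is bounded by a constant times

$$D^{-3/2}\prod_{v\in\mathcal B}(|Rq_v|+T^{-1})^{1/2}.$$

The weight $e^{-(|y|^2+|Qy|^2)/2}$ on $Z$ has total mass $cD^{-1}$. Under the corresponding Gaussian law, $q_v(y)$ has standard deviation $|Rq_v|$. With probability at least $1/2$, we have $|q_v(y)|\ge|Rq_v|/(2m)$ for all $v\in\mathcal B$. So the inner integral is bounded by a constant times

$$D^{-1/2}\int_Z e^{-(|y|^2+|Qy|^2)/2}\prod_{v\in\mathcal B}\big(|q_v(y)|+T^{-1}\big)^{1/2}dy.\tag{6.3}$$

For each $v$ with $d(v)\ge1$, take two past edges $e,e'$ reaching the same component of $G_{<v}$. When $d(v)\ge2$, the choice will be made in Step 3. Close them into a cycle inside that component, and let $z_v$ be the unit flow around the cycle. With $\ell_v(y)=y_e-y_{e'}$, we have

$$Q(z_v,y)=\pm s_v\ell_v(y)+\text{a function of }y,s_2,\dots,s_{v-1}.$$

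Furthermore $e^{-|Qy|^2/2}\le\prod_ve^{-cQ(z_v,y)^2}$, and

$$\int_0^T e^{-cQ(z_v,y)^2}ds_v\lesssim\big(|\ell_v(y)|+T^{-1}\big)^{-1}.\tag{6.4}$$

For $v\in\mathcal B$, Kirchhoff's law gives $\ell_v=\pm q_v$. The difficulty lies in $\mathcal F$, where many of the forms $\ell_v$ may be linearly dependent.

**Step 2: splitting the vertices of $\mathcal F$.** Replace each $v\in\mathcal F$ by an *output*, carrying $e,e'$, and an *input*, carrying the other two edges. Let $U_0,U_1,\dots,U_\nu$ be the components of the resulting graph, with $m\in U_0$.

Apart from $m$, the outputs are the only vertices without a future edge. So each $U_j$ with $j\ge1$ contains an output. Call it *simple* if it contains only one, and let $\nu_1$ be the number of simple components. Counting outputs gives

$$2\nu-\nu_1\le|\mathcal F|.\tag{6.5}$$

Let $U$ be simple, with its output at $w$. Every other vertex of $U$ is joined to the output by a path going forward in time. The component $U$ contains an input. Otherwise its remaining vertices would form a union of components of $G_{<w}$ left by only two edges, contrary to (G2).

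Let $v(U)<w$ be the earliest vertex whose input lies in $U$. This input has a past edge, and the vertices of $U$ earlier than $v(U)$ are unsplit. They therefore include a whole component $X$ of $G_{<v(U)}$. The vertices of $U$ from $v(U)$ on form a connected set $Y$. By (G2) and Lemma 2, there are flows $z,z'$ supported in $U$ with

$$Q(z,z)=Q(z',z')=0,\qquad |Q(z,z')|\ge s_{v(U)}.$$

Flows in different components have disjoint supports, so they are orthogonal for $Q$. Taking determinants over arbitrary subfamilies of the simple components, we find

$$D^{-1/2}\lesssim\prod_{U\text{ simple}}\langle s_{v(U)}\rangle^{-1}.\tag{6.6}$$

Now consider the connected graph whose nodes are $U_0,\dots,U_\nu$, with one arc for each $v\in\mathcal F$. The arc points from the component of the output to that of the input.

The arcs $v(U)$ contain no cycle. Indeed, at most one of them enters each node, so a cycle would be directed and would visit only simple components. But the arc leaving a simple component $U$ is later than $v(U)$. We extend these arcs to a spanning tree $\mathcal T\subset\mathcal F$, with $|\mathcal T|=\nu$.

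**Step 3: independent forms.** If only the vertices of $\mathcal F\setminus\mathcal T$ are split, $G$ remains connected. It therefore has an Euler tour. Let $r_v(y)$ be the jump of $y$ at one of the two visits of the tour to $v$. The jump at the other visit is $-r_v(y)$.

If $d(v)\ge2$, two past edges of $v$ are consecutive in the tour, and we choose them as $e,e'$. Thus $\ell_v=\pm r_v$ when $d(v)\ge2$, and also when $v\in\mathcal F\setminus\mathcal T$.

Assume $|\mathcal P_+|\ge|\mathcal P_-|$; the other case is symmetric. We claim that the forms $\ell_v$ for $v\in\mathcal P_+$, together with the forms $r_v$ for $v\notin\mathcal P_+$, are a basis of $Z^*$. There are $m=\dim Z$ of them, so suppose they all vanish at $y$.

At $v\notin\mathcal P_+$ we have $\sum_{\rm in}y_e^2=\sum_{\rm out}y_e^2$. At $v\in\mathcal P_+$ the two incoming values are equal. Hence $\sum_{\rm in}y_e^2\le\sum_{\rm out}y_e^2$, with equality only if all four values coincide. Summed over all vertices, both sides equal $\sum_ey_e^2$. So equality holds everywhere, every $r_v(y)$ vanishes, and $y$ is constant along the tour. This proves the claim.

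Let $\mathcal S$ consist of $\mathcal P_+$, $\mathcal F\setminus\mathcal T$ and the vertices of degree at least two. By the claim,

$$\int_Ze^{-|y|^2/4}\prod_{v\in\mathcal S}\big(|\ell_v(y)|+T^{-1}\big)^{-1}dy\lesssim\log^mT.\tag{6.7}$$

**Step 4: integration over the times.** Insert (6.6) in (6.3). For fixed $y$, integrate over $[0,T]$ in the order $s_m,s_{m-1},\dots,s_2$. The contributions are as follows.

- Each $v\in\mathcal S$ gives the factor (6.4). These factors are then integrated by (6.7).
- Each $v\in\mathcal B$ gives $(|q_v(y)|+T^{-1})^{-1/2}\le T^{1/2}$.
- Each of the $\nu_1$ vertices $v(U)$ gives $\log T$, by (6.6).
- The remaining $m_0+|\mathcal P_-|+\nu-\nu_1$ vertices give $T$ each.

By (6.2) and (6.5), the total power of $T$ is

$$m_0+|\mathcal P_-|+\tfrac12|\mathcal B|+\nu-\nu_1\ \le\ \frac{m-2-m_1}2+\frac{m_1-\nu_1}{2}=\frac{m-2-\nu_1}2 .$$

If $\nu_1\ge1$, or if no vertex has contributed a positive power of $T$, this proves (6.1).

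Otherwise the factor $D^{-1/2}$ has not been used, and some vertex $v$ has contributed $T$ or $T^{1/2}$. We use $D^{-1/2}\lesssim\langle s_v\rangle^{-1}$ from (3.5) to replace that contribution by $\log T$. If $v\in\mathcal B$, its weight in (6.3) is absorbed by $e^{-|y|^2/4}$. This gains at least $T^{-1/2}$, so (6.1) holds again. Theorem 2 is proved. ∎

## 7. Divergent terms

An insertion on an edge of macroscopic duration has size $\sqrt\varepsilon\cdot\varepsilon^{-1}$. For classical trajectories, such factors cancel between the two sides of the density matrix. We construct an interference process in which they do not. We take $t=1$; dilating space and time in the construction gives any $t>0$. In this section all times are macroscopic.

### Expansion around the initial state

The number $\int\chi\,n_N^\varepsilon$ is given by $N$ nested commutators of $V$ with $d\Gamma(\mathrm{Op}\chi)$. By Wick's theorem, it is a sum over connected graphs with $N$ collisions and a last vertex $*$. This vertex sits at time $1$, has one passage and carries $\chi$. Loops are now allowed, and (3.2) is taken with the freely evolved initial density.

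Expand (3.2) in monomials. Call an edge *occupied* if it carries $\gamma$, and *empty* otherwise. Loops are occupied. Every collision has at least one empty future edge, and there are $2N+1$ edges in all.

We consider only the part of degree $N+1$ in $n^{\rm in}$. In this part each collision has exactly one empty future edge, so the empty edges form a spanning tree. The momenta of the occupied edges are free and determine all the others.

Integrate out the positions of the collisions and the momenta of the tree, in which the phase is quadratic and nondegenerate. A graph then contributes

$$\pm c_G\,i^N\varepsilon^{-N/2}\int\prod_v dt_v\int dk\;e^{-iQ(k,k)/(2\varepsilon)}\,b(t,k,\varepsilon),\qquad c_G>0.\tag{7.1}$$

The amplitude has an asymptotic expansion in powers of $\varepsilon$, with leading term

$$\int dx_*\;\chi(x_*,k_*)\prod_v\hat\phi(\text{jump at }v)\prod_{e\text{ occupied}}n^{\rm in}(X_e,k_e).$$

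Here the positions of the vertices are obtained from $x_*$ by free flight along the tree. The point $X_e$ is the midpoint of the two positions at time zero obtained by following $k_e$ back from the two ends of $e$. The higher terms contain derivatives of the same factors.

The equation $\nabla_{k_e}Q=0$ says that those two positions coincide. A stationary point in $k$ within the support is therefore a *realization* of the graph in space-time. In a realization the edges are free flights, momentum is conserved, the jumps lie in the support of $\hat\phi$, and the occupied edges lie on trajectories issued from the support of $n^{\rm in}$. For compactly supported $\hat\phi$ and $n^{\rm in}$, integration by parts in $k$ shows that times away from all realizations contribute $O(\varepsilon^\infty)$.

### The data

Consider six *main* vertices in the plane $x_3=0$:

| vertex | $A$ | $B$ | $1$ | $2$ | $3$ | $4$ |
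|---|---|---|---|---|---|---|
| time | $0$ | $0$ | $1/7$ | $1/6$ | $1/4$ | $1/5$ |
| position | $(-1,0)$ | $(-1,-1)$ | $(0,0)$ | $(0,0)$ | $(0,1/2)$ | $(0,2/5)$ |
| jump | $\pm e_1$ | $\pm2e_1$ | $\pm7e_1$ | $\pm6e_1$ | $\pm4e_1$ | $\pm5e_1$ |

Join them by four closed lines, with the indicated velocities:

$$A\xrightarrow{(7,0)}1\xrightarrow{(0,0)}2\xrightarrow{(6,0)}A,\qquad A\xrightarrow{(4,2)}3\xrightarrow{(0,2)}4\xrightarrow{(5,2)}A,$$

$$B\xrightarrow{(6,6)}2\xrightarrow{(0,6)}3\xrightarrow{(4,6)}B,\qquad B\xrightarrow{(5,7)}4\xrightarrow{(0,7)}1\xrightarrow{(7,7)}B.\tag{7.2}$$

One checks that all edges are free flights and that momentum is conserved at every vertex.

A *bump* is a smooth nonnegative function, positive at its center and supported within distance $\delta$ of it. For each main vertex, take a potential whose Fourier transform is an even pair of bumps at the listed jump. For each of the seven edges other than $A1,B1,12,23,34$, take a *main datum*. This is a bump centered at the velocity of the edge and at the position of its trajectory at time zero.

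Next assign to each $i=1,\dots,N-6$ one of the five edges $A1,B1,12,23,34$, using each at least once. Choose a time $T_i$ inside the time interval of that edge. We require that the $T_i$ differ from the times in the table, and that the numbers $L_i=1/(1+T_i)$ be linearly independent over $\mathbb Q$.

For each $i$, take a potential with bumps at $\pm L_ie_3$. Take also a *spectator datum*, a bump whose central trajectory crosses the assigned edge at time $T_i$ with relative velocity $L_ie_3$. That trajectory lies in the hyperplane

$$P_i:\quad x_3=L_i(1+t)-1 .$$

These hyperplanes are pairwise disjoint for $t\ge0$.

We now have $N$ potentials $\phi_j$ and $N+1$ data $g_j$. Put

$$\phi=\sum_j\alpha_j\phi_j,\qquad n^{\rm in}=\beta_0g_0+\sum_{j\ge1}\beta_jg_j,$$

where $g_0$ is the background constructed in the Appendix. Let $J^\varepsilon(\chi)$ be the coefficient of $\prod_j\alpha_j\prod_{j\ge1}\beta_j$ in $\int\chi\,n^\varepsilon_N(1)$. It is a sum of terms (7.1) in which each $\phi_j$ and each $g_j$, $j\ge1$, occurs exactly once.

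### The contributing graphs

We determine all realizations when the supports are reduced to their centers. By compactness, for small $\delta$ only these graphs contribute, and only near the same times. Denote by $w_i$ the vertex with jump $\pm L_ie_3$.

*The main vertices.* The jumps along a closed line add up to zero. By the independence of the $L_i$, both passages of $w_i$ lie on the same closed line. Erase the $w_i$ and $*$, joining edges along passages into *chains*. Since the graph is connected, there remains a connected graph with six vertices and twelve chains.

The first two components of the velocity are constant on each chain. All twelve velocities of (7.2) occur, since each is carried by an occupied edge. So the chains correspond one-to-one to these velocities.

For each jump in the table, exactly two pairs of velocities in (7.2) have that difference. The two passages of a main vertex cannot use the same pair, because that vertex would then be disconnected from the others. Hence the chains form the graph (7.2), up to reversal of all arrows.

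Along each closed line, $x_2-k_2t$ is constant and is fixed by a main datum. Each main vertex belongs to two lines with different $k_2$. It therefore occurs at the time listed in the table.

*The spectators.* Let $\Gamma_i$ be the cycle formed by the occupied edge of spectator $i$ and the tree. It is the only cycle of this kind whose momentum involves $L_i$. So it contains $w_i$, and at every other vertex it follows a passage. Thus $\Gamma_i$ is a directed cycle, and the third velocity component of an edge $e$ is $\sum_{i:\,e\in\Gamma_i}L_i$.

We show, by induction along the time order, that every collision $u$ lies in the plane $x_3=0$, and that $u\in\Gamma_i$ implies $u=w_i$.

Suppose $u\in\Gamma_i$. If $u$ has no past edge on $\Gamma_i$, it is an endpoint of the spectator's edge, because it has only one empty future edge. If it has a past edge on $\Gamma_i$, that edge comes from $w_i$ and lies on no other $\Gamma_j$, by induction. In both cases $u\in P_i$; in the second we use that $w_i$, being the earliest vertex of $\Gamma_i$, falls under the first case.

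Since the $P_i$ are disjoint, $u$ lies on at most one of the cycles. So at least two of its four edge ends have zero third velocity. One of them belongs to a past edge or carries a main datum, and therefore $x_3(u)=0$. If $u\in\Gamma_i$, its time must then be $T_i$. Hence $u$ is some $w_j$, and $j=i$ because $w_j\in\Gamma_j$. This completes the induction.

The latest collision is the main vertex $3$. Its empty future edge must end at $*$, so $*$ lies on no $\Gamma_i$. It follows that $\Gamma_i$ is a loop at $w_i$, located at time $T_i$ on the assigned chain.

All other edges of that chain are empty. Each $w_i$ thus has exactly one future edge, and the chain visits these vertices in time order. The only remaining choices are the orientation, the order of $A$ and $B$, and which of the four chains at vertex $3$ contains $*$.

### The asymptotics

Loops and subdivisions of edges do not change $Q$. The phase is therefore that of the six-vertex graph (7.2). The variables of the $w_i$ enter only the amplitude.

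The two orders of $A$ and $B$ have the same integrand, since these vertices are not adjacent. Together they give an integral over $t_A,t_B\ge0$. The phase $-Q/2$ is linear in $t_A$ and $t_B$, with slopes $2$ and $-2$ at the velocities (7.2). Repeated integration by parts gives an asymptotic series of boundary terms at $t_A=t_B=0$. The first has the factor $\varepsilon^2$ times a positive function.

Let $p_j$ be the velocity on the edge $j\to j+1$, with indices modulo $4$. At vertex $j$ the incoming velocities are $p_{j-1}$ and $p_j+q_j$, and the outgoing ones are $p_j$ and $p_{j-1}+q_j$. Conservation at $A$ and $B$ reads $q_1+q_3=q_2+q_4$. For $t_A=t_B=0$,

$$\tfrac12Q=\sum_{j=1}^4t_j\,q_j\cdot r_j,\qquad r_j=p_j-p_{j-1},\qquad\sum_jr_j=0.$$

Set $y=t_4q_4$, $h_j=t_jq_j-y$ and $\Lambda=t_2^{-1}+t_4^{-1}-t_1^{-1}-t_3^{-1}$. The conservation law gives $h_3=t_3(\Lambda y-h_1/t_1+h_2/t_2)$. Hence

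$$\tfrac12Q=h_1\cdot\Big(r_1-\frac{t_3}{t_1}r_3\Big)+h_2\cdot\Big(r_2+\frac{t_3}{t_2}r_3\Big)+\Lambda\,(t_3\,y\cdot r_3).\tag{7.3}$$

At the configuration (7.2) we have $t_jq_j=e_1$ and $(r_1,r_2,r_3)=(-7,6,-4)e_2$. So all fourteen scalar factors in (7.3) vanish there. They are part of a local coordinate system. To see this, start from the coordinates $t_j,p_4,r_1,r_2,r_3,y,h_1,h_2$. Replace $r_1,r_2$ by the two brackets, $t_4$ by $\Lambda$, and the first component of $r_3$ by $t_3\,y\cdot r_3$.

The phase is thus $-U\cdot W$ with $U,W\in\mathbb R^7$. For smooth compactly supported $F$,

$$\int e^{-iU\cdot W/\varepsilon}F\,dU\,dW=(2\pi\varepsilon)^7F(0,0)+O(\varepsilon^8).$$

For a given position of $*$, the contribution (7.1) is therefore

$$\pm i^N\varepsilon^{9-N/2}\Big(\int\chi\,d\mu_G+O(\varepsilon)\Big).$$

Here $\mu_G$ is a nonzero positive measure, supported near the position and velocity of $*$. For real $\chi$, reversing all arrows gives the complex conjugate. Since $N$ is even, the two orientations add.

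The four choices of $*$ have different velocities, so their measures have disjoint supports. We have proved

$$J^\varepsilon(\chi)=\varepsilon^{9-N/2}\Big(\int\chi\,d\mu+O(\varepsilon)\Big),$$

where $\mu$ is a nonzero, compactly supported signed measure.

Choose $\chi\in C^\infty_c$, or a plane wave, with $\int\chi\,d\mu\ne0$. Then $\varepsilon^{N/2-9}\int\chi\,n_N^\varepsilon(1)$ is a polynomial in $(\alpha,\beta)$ of bounded degree, and one of its coefficients stays away from zero. Divided by its largest coefficient, it converges along a subsequence to a nonzero polynomial. The conclusion of Theorem 3 thus holds for almost every $(\alpha,\beta)$, for both choices of $\chi$. By the Appendix, $0\le\mathrm{Op}(n^{\rm in})\le1$ on a nonempty open set of parameters. ∎

## 8. Concluding remarks

The theorem of [2] cannot be extended to all orders for the original Hamiltonian. The first order at which it fails lies between $8$ and $20$. We have not determined it.

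The process of Section 7 has size $\varepsilon^6$, and each insertion multiplies it by $\varepsilon^{-1/2}$. These factors come from expanding a phase, so Theorem 3 is not evidence against the U-U equation itself. It shows that a derivation cannot estimate the orders of the original series separately. The Hartree–Fock field has to be kept in the propagator, as is done at equilibrium in [9].

Two problems are left open here. The first is to extend Section 6 to such propagators, whose phases are no longer quadratic. The second is to control the remainder of the series, which is needed for convergence of the full dynamics.

## Appendix: Positivity of the initial state

Let $g_j$, $j\ge1$, be finitely many real Schwartz functions, and let $\varepsilon\le1/2$. We construct a Schwartz function $g_0$, independent of $\varepsilon$, with $\pm\mathrm{Op}(g_j)\le\mathrm{Op}(g_0)$.

Put $h=\varepsilon^2|x|^2-\Delta$, and let $E_l$ be the spectral projection of $1+h$ on $[2^l,2^{l+1})$, $l\ge0$. For each $r$, the operator $(1+h)^r\mathrm{Op}(g_j)(1+h)^r$ has a symbol bounded in the Schwartz class. Its norm is therefore bounded uniformly in $\varepsilon$. Hence

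$$\omega_l^2:=\sup\big\{\|E_i\,\mathrm{Op}(g_j)E_{i'}\|:\ \max(i,i')\ge l,\ j\ge1,\ \varepsilon\le\tfrac12\big\}$$

decays faster than any power of $2^{-l}$. We have $\|E_i\mathrm{Op}(g_j)E_{i'}\|\le\omega_i\omega_{i'}$, so the Cauchy–Schwarz inequality gives

$$\pm\mathrm{Op}(g_j)\le2\sum_l2^l\omega_l^2E_l .$$

By Mehler's formula,

$$\mathrm{Op}\big(e^{-\lambda(|x|^2+|k|^2)}\big)=\cosh^3(\varepsilon s)\,e^{-sh},\qquad\tanh(\varepsilon s)=\varepsilon\lambda .$$

For $\lambda=2^{-l}$ we have $s\le2\lambda$, so this operator is at least $e^{-4}E_l$. Thus we can take

$$g_0=2e^4\sum_l2^l\omega_l^2\,e^{-2^{-l}(|x|^2+|k|^2)}.$$

If $\sum_{j\ge1}|\beta_j|<\beta_0$ and $\beta_0$ is small, then $0\le\mathrm{Op}(\sum_j\beta_jg_j)\le1$. This operator is of trace class, so it is the density matrix of a quasi-free state for either statistics.
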